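\documentclass[nofootinbib,aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\,{\rm tr}\,}

\begin{document}

\title{\large TESTING THE TYPE I SEESAW FOR ARBITRARY YUKAWA COUPLINGS:\\
THE LIGHT NEUTRINO MASS MATRIX FROM $Z'\to NN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the decays of three heavy neutrinos, pair produced through a
$B-L$ gauge boson, reveal about the light neutrinos when the complex
Casas--Ibarra matrix $\Omega$ and the Majorana phases are arbitrary. For
degenerate heavy neutrinos, the same-sign dilepton rate depends only on the
sum of the two proper decay times, and its intercept is proportional to
$|(M_\nu)_{\alpha\beta}|^2$ for every $\Omega$. Under non-degeneracy
conditions on the poles and residues, its time dependence fixes all eighteen
seesaw parameters, up to one sign, with no input from oscillation experiments.
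If the lightest neutrino is massive, at least one sixth of the dilepton events
violate lepton number, and this bound is sharp. For non-degenerate heavy
neutrinos we find necessary and sufficient conditions on the three lifetimes,
and on the three flavor widths of any one state. All results are analytic.
\end{abstract}
\maketitle

\section{Introduction}

The Type I seesaw mechanism~\cite{TypeI} attributes the light neutrino masses
to the exchange of heavy Majorana singlets $N_i$. Discovering such particles
would not be enough to establish it. One must also show that their couplings
reproduce the light neutrino mass matrix $M_\nu$.

A gauged $B-L$ symmetry is a favorable setting for this test. The three $N_i$
are produced through a $Z'$ with gauge strength, and they decay through the
couplings that generate $M_\nu$~\cite{Basso,FHL}. Fileviez P\'erez, Han and
Li~\cite{FHL} proposed to identify the neutrino spectrum from the lepton
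flavors and decay lengths in $Z'\to NN\to\ell^\pm\ell^\pm W^\mp W^\mp$. They
also identified the obstacle: the couplings contain an unknown complex
orthogonal matrix $\Omega$~\cite{CI}. Their predictions were obtained for real
$\Omega$, and mostly for vanishing phases or special forms of this matrix.

For general $\Omega$, the flavor ratios have been mapped by scans and by
expansions at large mixing~\cite{Chrzaszcz,Krasnov,DGKW,GKP}, and the regions
for the normal (NH) and inverted (IH) hierarchies overlap. The lifetimes obey
several necessary inequalities~\cite{FHY,EGN}, and the longest one bounds the
lightest neutrino mass~\cite{DDO}. The most complete testability result is due
to Drewes, Georis, Klari\'c and Wendels~\cite{DGKW}. They found that the
partial widths can fix all eighteen parameters if the three masses are
kinematically resolved and the oscillation parameters are supplied as input.

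Nearly degenerate heavy neutrinos oscillate. This has been studied mainly for
two states in single production~\cite{osc}, where lepton number violation can
be made arbitrarily small~\cite{KS}. In $Z'$ decay, Blanchet, Chacko, Granor
and Mohapatra~\cite{BCGM} computed the interference of two states as a
correction to the time-integrated rates.

In this paper we remove all assumptions on $\Omega$. Our main result concerns
the degenerate spectrum, which Ref.~\cite{DGKW} leaves aside. We show that the
interference makes $M_\nu$ itself observable, so that the oscillation
parameters become predictions of the collider data. We also prove that the
same-sign signal has a floor. For a non-degenerate spectrum we determine the
exact allowed regions for the three lifetimes and for the flavor widths of one
state.

Section II sets up the notation and the approximations. Section III relates
the heavy neutrino decays to the light spectrum. Section IV treats the size of
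the same-sign signal and the experimental requirements, and Section V collects
the results. The derivations are given in Appendices A to E.

\section{Type I Seesaw Mechanism and Physical Parameters}

Let $V_{\alpha i}$ be the mixing between the lepton $\alpha=e,\mu,\tau$ and
the heavy neutrino of mass $M_i$. In terms of
$A_{\alpha i}=V_{\alpha i}\sqrt{M_i}$, and up to an overall phase, the seesaw
relation and its general solution are~\cite{CI}
\be
AA^T=M_\nu=V_{PMNS}\,m\,V_{PMNS}^T,\qquad
A=V_{PMNS}\,m^{1/2}\,\Omega,\qquad \Omega^T\Omega=1,
\label{seesaw}
\ee
where $m={\rm diag}(m_1,m_2,m_3)$. We write $U$ for $V_{PMNS}$ without its
Majorana phases, and $m_0$ for the lightest mass. We also define
\be
K=A^\dagger A,\qquad x_{\alpha i}=|A_{\alpha i}|^2,\qquad
x_i=\sum_\alpha x_{\alpha i}.
\ee
The $x_i$ are the effective masses $\tilde m_i$ of leptogenesis.

For $M_W<M_i<M_{Z'}/2$, the widths of an isolated state are~\cite{FHL}
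\be
\Gamma(N_i\to\ell_\alpha^-W^+)=\Gamma(N_i\to\ell_\alpha^+W^-)
=\kappa_W\,x_{\alpha i},\qquad \Gamma_i=\kappa\,x_i,
\label{widths}
\ee
with
\be
\kappa_W=\frac{g^2}{64\pi M_W^2}\,(M_i^2+2M_W^2)
\left(1-\frac{M_W^2}{M_i^2}\right)^2 .
\ee
The coefficient $\kappa$ adds the $Z$ and Higgs channels to $2\kappa_W$. Both
coefficients are independent of $\Omega$. The branching fraction into
$\ell W$ is $b=2\kappa_W/\kappa$, which tends to $1/2$ at large mass.

We use the tree-level seesaw relation and decay vertices, work at leading
order in $V_{\alpha i}$, and neglect the charged lepton masses. Degenerate
states are evolved coherently in the Weisskopf--Wigner approximation (see
Ref.~\cite{decoh} for the conditions for coherence). The results are exact
within this framework. They hold for any $Z'$ under which the three $N_i$ have
equal charges, including the $U(1)_X$ model of Ref.~\cite{FHL}.

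The numerical illustrations use rounded values from Ref.~\cite{NuFit}:
\be
\Delta m_{21}^2=7.5\times10^{-5}~{\rm eV}^2,\qquad
|U_{e2}|^2=0.300,\qquad |U_{e3}|^2=0.022,
\ee
and a largest splitting of $2.5\times10^{-3}~{\rm eV}^2$ in both hierarchies.

\section{Heavy Neutrino Decays and the Light Neutrino Mass Matrix}

\subsection{Case I: Degenerate Heavy Neutrinos}

Let the three masses lie close to a common value $M$. After $M$ is subtracted,
the states evolve in proper time with the Hamiltonian
\be
{\cal H}=\delta M-\frac{i}{2}\,\kappa\,{\rm Re}\,K,\qquad \|{\cal H}\|\ll M .
\label{ham}
\ee
Here $\delta M$ is an arbitrary real symmetric matrix that includes every
source of mass splitting, and $\|\cdot\|$ is the operator norm. We assume
nothing about the ratio of the splittings to the widths. Resonant leptogenesis
in this model requires the two to be comparable~\cite{BCGM}.

\subsubsection{\bf A Sum Rule for Same-Sign Dileptons}

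The $Z'$ creates the entangled state $\sum_i|N_iN_i\rangle/\sqrt3$. Let the two
particles, distinguished by their directions, decay at proper times $t_1$ and
$t_2$. In Appendix A we show that the probability per pair for the final state
$\ell_\alpha^-\ell_\beta^-W^+W^+$ is
\be
\frac{d^2P^{--}_{\alpha\beta}}{dt_1dt_2}
=\frac{\kappa_W^2}{3}\,|f_{\alpha\beta}(T)|^2,\qquad
f(T)=A\,e^{-i{\cal H}T}A^T,\qquad T=t_1+t_2 .
\label{master}
\ee
For positive leptons, $A$ is replaced by $A^*$. At $T=0$ the amplitude is the
left-hand side of the seesaw relation. Integrating over $t_1-t_2$, we obtain
\be
\boxed{\ \lim_{T\to0}\ \frac1T\,\frac{dP^{\pm\pm}_{\alpha\beta}}{dT}
=\frac{\kappa_W^2}{3}\,\big|(M_\nu)_{\alpha\beta}\big|^2\ }
\label{sumrule}
\ee
for every complex $\Omega$, every $\delta M$ and all values of the phases.

A dependence on $t_1+t_2$ is familiar from $C$-even pairs of neutral
mesons~\cite{mesons}. The function $f$ also governs single production through
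the $W$, where the smallness of $f(0)$ is the known suppression of lepton
number violation~\cite{KS,osc}. In that process, however, the rate carries a
factor $|V_{\alpha i}|^2$, which is about $10^{-13}$ for couplings of seesaw
size. In pair production the small couplings only set the time scale.

The sum rule determines the hierarchy. Let $F_e(\tau)$ be the fraction of
electrons among the leptons of same-sign events with $T\le\tau$. Since
$\sum_\beta|(M_\nu)_{e\beta}|^2=\sum_k|U_{ek}|^2m_k^2$, we have
\be
F_e(0)-\frac13=
\frac{(3|U_{e2}|^2-1)\,\Delta m_{21}^2+(3|U_{e3}|^2-1)\,\Delta m_{31}^2}
{3\sum_km_k^2}
\simeq\frac{10^{-4}~{\rm eV}^2}{\sum_km_k^2}\times
\begin{cases}-7.8&\text{for NH},\\ +7.5&\text{for IH}.\end{cases}
\label{Fe}
\ee
Thus $F_e(0)<1/3$ for NH and $F_e(0)>1/3$ for IH, and the distance from $1/3$
measures $m_0$. For $m_0\to0$ the two values are $0.03$ and $0.49$. The Type I
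seesaw therefore has the same flavor predictions at $T=0$ that are known from
triplet decays in the Type II seesaw~\cite{TypeII}.

The time information is essential. Take $\Omega=1$, a diagonal $\delta M$ and
$m_0>0$. Then
\be
\int_0^\infty T\,dT\sum_\beta|f_{\alpha\beta}|^2
=\sum_k|U_{\alpha k}|^2\,m_k^2\int_0^\infty T\,e^{-\kappa m_kT}\,dT
=\frac1{\kappa^2}.
\ee
Hence $F_e(\infty)=1/3$ in both hierarchies. The width-averaged branching
fractions used for the degenerate case in Ref.~\cite{FHL} are thus not the
time-integrated event fractions, because each state is produced equally often
whatever its width.

\subsubsection{\bf Reconstruction of All the Parameters}

The full time dependence also gives the phases. Let
$\lambda_i=\delta M_i-i\Gamma_i/2$ be the eigenvalues of ${\cal H}$. We impose
two non-degeneracy conditions.
\begin{itemize}
\item[(i)] The three $\delta M_i$ are distinct, and so are the three
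$\Gamma_i$. Then ${\cal H}=O\,{\rm diag}(\lambda_i)\,O^T$ with $O^TO=1$.
\item[(ii)] No entry of $AO$, $A^*O$ or $M_\nu$ vanishes, and $m_0>0$.
\end{itemize}
Each measured distribution is then a sum of nine exponentials,
\be
|f_{\alpha\beta}(T)|^2=\sum_{i,j}C^{\alpha\beta}_{ij}\,
e^{-i(\lambda_i-\lambda_j^*)T}.
\label{nine}
\ee
In Appendix B we prove that, in a suitable phase convention for the charged
leptons,
\be
\boxed{\ (M_\nu)_{\alpha\beta}=
\frac{C^{\alpha\beta}_{11}+C^{\alpha\beta}_{21}+C^{\alpha\beta}_{31}}
{\sqrt{C^{\alpha\beta}_{11}}}\ }
\label{recon}
\ee
and that the distributions for the two charges also determine $\Omega$ and
$\delta M$, up to a change of basis of the $N_i$. Together with $M$, these are
all eighteen parameters of the seesaw. It suffices to know the distributions
on any interval of $T$, which need not contain $T=0$.

Exactly one ambiguity remains, $(A,\delta M)\to(A^*,-\delta M)$. It reverses
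the signs of the CP phases. The collider data therefore predict
\be
\Delta m^2_{21},\quad \Delta m^2_{31},\quad\theta_{12},\quad\theta_{13},
\quad\theta_{23},\quad\cos\delta ,
\ee
which gives six tests against oscillation experiments with no free parameter.
They also measure $m_0$ and, up to the common sign, both Majorana phases.

\subsection{Case II: Non-degenerate Heavy Neutrinos}

For well separated masses the interference is lost, and the observables are
the $x_{\alpha i}$ of Eq.~(\ref{widths}). We now ask which values the seesaw
can produce.

\subsubsection{\bf The Allowed Lifetimes}

Label the heavy states so that $x_1\le x_2\le x_3$, and let
$\mu_1\le\mu_2\le\mu_3$ be the light masses in increasing order. In Appendix C
we prove that a matrix $\Omega$ giving these $x_i$ exists {\it if and only if}
\be
\boxed{\
\begin{aligned}
x_1&\ge\mu_1,\\
x_1+x_2+x_3&\ge\mu_1+\mu_2+\mu_3,\\
x_3-x_2-x_1&\le\mu_3-\mu_2-\mu_1 .
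\end{aligned}\ }
\label{poly}
\ee
The inequalities also hold for the pole widths $\Gamma_i/\kappa$ when two or
three states are degenerate, so they apply to every heavy spectrum.

The first two inequalities are known~\cite{FHY,EGN}. Of the third, the version
for two heavy neutrinos appears in Ref.~\cite{EGN}, and the large-mixing limit
$x_3\lesssim x_1+x_2$ follows from Ref.~\cite{DGKW}. To our knowledge its
exact form for three states, and the sufficiency of the set, are new.
Inequalities of the same form solve the marginal problem for Gaussian quantum
states~\cite{ETRS}.

All three conditions become stronger as $m_0$ grows, and at fixed $m_0$ they
are stronger for IH than for NH. With $\Sigma=x_1+x_2+x_3$ and
$D=x_3-x_2-x_1$, we can therefore list everything that the lifetimes imply.
\begin{itemize}
\item They exclude the seesaw with three $N_i$ exactly when $\Sigma<58.7$~meV
or $D>41.3$~meV.
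\item They exclude IH exactly when $\Sigma<99.2$~meV or $D>0.76$~meV. They can
never exclude NH alone.
\item They bound $m_0$ only from above. The optimal bound is the smallest
$m_0$ that saturates one line of Eq.~(\ref{poly}).
\end{itemize}
For example, for $x_i=(30,30,95)$~meV the inequalities of Ref.~\cite{EGN}
allow both hierarchies, and $m_0$ up to about $24$~meV for NH.
Equation~(\ref{poly}) excludes IH and gives $m_0<5.2$~meV. The values
$(100,100,400)$~meV also pass the earlier inequalities, but no seesaw with
three $N_i$ produces them.

\subsubsection{\bf The Allowed Flavor Widths of One State}

Suppose that only one heavy neutrino is observed, with partial widths
$\kappa_Wx_\alpha$. Fix $U$ and the masses $m_k>0$, and leave $\Omega$ and the
Majorana phases free. For $j=0,1,2,3$ define
\be
h^{(j)}_{\alpha\beta}=\sum_{k=1}^3\frac{2\delta_{jk}-1}{m_k}\,
U_{\alpha k}U^*_{\beta k},
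\ee
\be
G_j=\sum_\alpha h^{(j)}_{\alpha\alpha}x_\alpha+2\min_\phi\left[
\sqrt{x_ex_\mu}\,{\rm Re}\big(h^{(j)}_{e\mu}e^{i\phi}\big)
-\sqrt{x_\tau}\,\Big|h^{(j)}_{\tau e}\sqrt{x_e}
+h^{(j)}_{\tau\mu}\sqrt{x_\mu}\,e^{i\phi}\Big|\right].
\label{G}
\ee
In Appendix D we prove that $(x_e,x_\mu,x_\tau)$ is allowed {\it if and only
if}
\be
G_0\le-1,\qquad G_1\le1,\qquad G_2\le1,\qquad G_3\le1 .
\label{flavor}
\ee
This replaces the scan over $\Omega$ and the Majorana phases by four
minimizations over one angle.

Two consequences are derived in the same appendix. First, every nonzero triple
is allowed in {\it both} hierarchies for some $m_0\le x$, where
$x=\sum_\alpha x_\alpha$. One heavy neutrino thus cannot decide the hierarchy
without outside information on $m_0$.

Second, flavor can supply the lower bound on $m_0$ that the lifetimes cannot.
For NH and $x_e/x>1-|U_{e1}|^2\simeq0.32$,
\be
\frac{\xi\,x}{1+(1-\xi)\,x/\sqrt{\Delta m_{21}^2}}\le m_1\le x,\qquad
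\sqrt\xi=|U_{e1}|\sqrt{\frac{x_e}{x}}
-\sqrt{1-|U_{e1}|^2}\,\sqrt{1-\frac{x_e}{x}} .
\label{bracket}
\ee
A state with $x=2$~meV and $x_e/x=0.9$ would imply
$0.6~{\rm meV}<m_1\le2$~meV.

\section{Same-Sign Dileptons and the Test of the Seesaw at Colliders}

\subsection{The Smallest Possible $\Delta L=2$ Signal}

For separated masses, a pair decays to $\ell^\pm\ell^\pm W^\mp W^\mp$ with
probability $b^2/2$~\cite{FHL}. For degenerate masses the interference can
reduce this rate, and with two heavy neutrinos it can make the rate
arbitrarily small. With three there is a floor.

Let $P_{SS}(t)$ be the probability of a same-sign event, summed over flavors
and charges, with both proper times below $t$. In Appendix E we prove that,
for every $\Omega$ and $\delta M$,
\be
\boxed{\ P_{SS}(t)\ge\frac{b^2}{6}\left(1-e^{-\kappa m_0t}\right)^2\ }
\label{floor}
\ee
and that the right-hand side is the exact infimum for each $t$ and $M_\nu$.

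For $m_0>0$ the total probability for both particles to decay to $\ell W$ is
$b^2$. The time-integrated ratio of same-sign to opposite-sign events
therefore obeys
\be
N_{SS}/N_{OS}\ge1/5 .
\ee
For $b=1/2$ and hadronic $W$ decays, the branching fraction $1/18$ of
Ref.~\cite{FHL} can fall to $1/54$, but no lower.

\subsection{Time Resolution and Event Rates}

The effect of a finite time window on Eq.~(\ref{Fe}) can be bounded without
knowing $\Omega$. Appendix E gives
\be
\Big|\arcsin\sqrt{F_e(\tau)}-\arcsin\sqrt{F_e(0)}\Big|\le\arcsin\rho,\qquad
\rho=\frac{\tau\,\|{\cal H}\|\,\sum_i\Gamma_i/\kappa}{\sqrt{2\sum_km_k^2}},
\label{window}
\ee
whenever $\rho<1$. For $m_0\to0$ the angle $\arcsin\sqrt{F_e(0)}$ is
$10^\circ$ for NH and $44^\circ$ for IH. The two predictions cannot overlap if
$\rho<0.29$.

To set the scales, take $M=300$~GeV and a Standard Model Higgs, so that
$\kappa_W\simeq0.029$ and $\kappa\simeq0.11$. The proper decay length is about
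$1.8~{\rm mm}\times(1~{\rm meV}/x_i)$. A splitting of $0.01$~eV advances the
oscillation phase by one radian in $20~\mu$m, which is similar to the $B_s$
system. At leading order in $\tau$, the window $c\tau=10~\mu$m contains a
same-sign event for a fraction
$\kappa_W^2\tau^2\sum_km_k^2/3\simeq(2\text{--}4)\times10^{-3}$ of the pairs,
if $m_0$ is small.

Measuring Eqs.~(\ref{sumrule}) and (\ref{recon}) thus needs at least thousands
of pairs, and splittings and widths not much above $0.01$~eV. The dilepton
limit of $0.027$~fb at $M_{Z'}=4$~TeV quoted in Ref.~\cite{DDO} leaves only of
order $10^2$ pairs in $3~{\rm ab}^{-1}$ in the minimal $B-L$ model. In that
model the reconstruction is a task for a collider beyond the LHC.
Equations~(\ref{poly}), (\ref{flavor}) and (\ref{floor}) do not require any
oscillation to be resolved. We have not simulated a detector or estimated the
precision of a fit.

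\section{Summary}

We have derived tests of the Type I seesaw in $Z'\to NN$ that hold for
arbitrary complex $\Omega$ and arbitrary Majorana phases. The results are the
following.
\begin{itemize}
\item For degenerate heavy neutrinos, the same-sign rate at vanishing total
decay time measures $|(M_\nu)_{\alpha\beta}|^2$. Its electron fraction lies
below $1/3$ for NH and above $1/3$ for IH.
\item Under conditions (i) and (ii), the same-sign distributions determine all
eighteen parameters up to one sign, and they predict six oscillation
observables.
\item For three degenerate states and $m_0>0$, there is at least one same-sign
event for every five opposite-sign events.
\item Three linear inequalities give the exact region of the three lifetimes.
\item Four inequalities give the exact region of the flavor widths of one
non-degenerate state. We have not determined the joint region of all nine
partial widths.
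\end{itemize}

\appendix

\section{EVOLUTION OF THE HEAVY NEUTRINO PAIR}

The self-energy matrix of the Majorana fields, including the tree-level mass
differences, has the form
\be
\Sigma(p)=p\!\!\!/\,(\Sigma_LP_L+\Sigma_L^TP_R)+\Sigma_MP_L+\Sigma_M'P_R ,
\ee
with $\Sigma_M$ and $\Sigma_M'$ symmetric. At leading order in
$\|{\cal H}\|/M$, the Hamiltonian is its matrix element between on-shell
spinors of equal momentum. The terms with $\gamma_5$ vanish there, which
leaves a multiple of $M(\Sigma_L+\Sigma_L^T)+\Sigma_M+\Sigma'_M$. Hence
${\cal H}$ is independent of spin and ${\cal H}^T={\cal H}$.

The amplitude for $N_i$ to decay into a lepton of flavor $\alpha$ is
proportional to $A_{\alpha i}$, and into an antilepton to $A^*_{\alpha i}$.
Summing over final states gives the width matrix $\kappa(K+K^*)/2$. This
establishes Eq.~(\ref{ham}).

The $Z'$ couples to $\sum_i\bar N_i\gamma^\mu\gamma_5N_i$, because the three
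charges are equal. The produced state is therefore $\delta_{ij}/\sqrt3$ times
a spin and momentum wave function that does not depend on $i$ or $j$. The spin
factor does not affect the rates once the decay angles are integrated.

Write $S(t)=e^{-i{\cal H}t}$. With the normalization of Eq.~(\ref{widths}),
the amplitude for two negative leptons is
\be
\frac{\kappa_W}{\sqrt3}\sum_i\big[AS(t_1)\big]_{\alpha i}
\big[AS(t_2)\big]_{\beta i}
=\frac{\kappa_W}{\sqrt3}\big[A\,S(t_1)S(t_2)^TA^T\big]_{\alpha\beta}.
\label{amp}
\ee
Since $S^T=S$, we have $S(t_1)S(t_2)^T=S(t_1+t_2)$, and Eq.~(\ref{master})
follows.

\section{RECONSTRUCTION OF THE SEESAW PARAMETERS}

Eigenvectors of a symmetric matrix with different eigenvalues obey
$v_i^Tv_j=0$. Under condition (i) they form a basis, so $v_i^Tv_i\ne0$ and they
can be normalized to give $O^TO=1$. Put $B=AO$. Then $BB^T=M_\nu$ and
\be
f_{\alpha\beta}(T)=\sum_iB_{\alpha i}B_{\beta i}\,e^{-i\lambda_iT},\qquad
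C^{\alpha\beta}_{ij}=B_{\alpha i}B_{\beta i}B^*_{\alpha j}B^*_{\beta j}.
\ee

{\it The poles.} The term $(i,j)$ of Eq.~(\ref{nine}) has damping rate
$(\Gamma_i+\Gamma_j)/2$ and frequency $\delta M_i-\delta M_j$. By (i) the nine
exponents are distinct, and by (ii) every coefficient is nonzero. Exponentials
with distinct exponents are linearly independent on any interval, so the data
fix the exponents and their coefficients.

The three non-oscillating terms give the $\Gamma_i$. The damping rate of each
oscillating term identifies its pair $\{i,j\}$, and its frequency gives
$|\delta M_i-\delta M_j|$. These distances fix three points on a line up to a
translation, which is absorbed in $M$, and a reflection. The reflection is
realized by $(A,\delta M)\to(A^*,-\delta M)$. This sends $S\to S^*$ and
conjugates every amplitude, so it is a true ambiguity. We fix one of the two
choices, after which all $C^{\alpha\beta}_{ij}$ are known.

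{\it The light mass matrix.} Rephase the charged leptons so that
$B_{\alpha1}>0$. Then
\be
B_{\alpha i}B_{\beta i}=C^{\alpha\beta}_{i1}\Big/\sqrt{C^{\alpha\beta}_{11}} .
\ee
Summing over $i$ gives Eq.~(\ref{recon}). The same relation fixes each column
of $B$ up to a sign, which is a convention in the definition of $O$.

{\it The remaining parameters.} Applied to positive leptons, the same procedure
gives $B'=Q\,A^*O\,Z$. Here $Q$ is an unknown diagonal matrix of phases and
$Z$ is an unknown diagonal matrix of signs. We have $B'B'^T=QM_\nu^*Q$. Since
no entry of $M_\nu$ vanishes, this fixes $Q$ up to an overall sign, which we
absorb in $Z$.

For $m_0>0$ the matrix $B$ is invertible, and
\be
(B^*)^{-1}Q^{-1}B'=O^\dagger O\,Z .
\ee
The diagonal of $O^\dagger O$ is positive, so both $Z$ and $O^\dagger O$ are
determined. If two complex orthogonal matrices have the same $O^\dagger O$,
then $O'O^{-1}$ is both unitary and orthogonal, and hence real. Therefore
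$A=BO^T$ and ${\cal H}=O\,{\rm diag}(\lambda_i)\,O^T$ are fixed up to a real
orthogonal change of basis of the $N_i$.

\section{THE EXACT REGION OF THE LIFETIMES}

Let $a_i$ be the columns of $A$. Then $M_\nu=\sum_ia_ia_i^T$ has singular
values $\mu_k$, and $a_ia_i^T$ has singular values $(0,0,x_i)$. The last two
lines of Eq.~(\ref{poly}) are together equivalent to
\be
x_1+x_2\ge\mu_1+\mu_2+|x_3-\mu_3| .
\label{compact}
\ee

\subsection{Necessity}

Choose a unit vector $u$ with $a_2^Tu=a_3^Tu=0$. Then
$\mu_1\le|M_\nu u|=|a_1|\,|a_1^Tu|\le x_1$.

Let $\|X\|_1$ be the sum of the singular values of $X$. Mirsky's
theorem~\cite{Mirsky} states that
$\|X-Y\|_1\ge\sum_k|\sigma_k(X)-\sigma_k(Y)|$, with the singular values of both
matrices in the same order. Hence
\be
x_1+x_2\ge\|a_1a_1^T+a_2a_2^T\|_1=\|M_\nu-a_3a_3^T\|_1
\ge\mu_1+\mu_2+|\mu_3-x_3| .
\ee

\subsection{Sufficiency}

Take two columns with $a^\dagger a'=0$ and squared norms $p$ and $q$, where
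$p+q>0$. Replace them by $a\cos z+a'\sin z$ and $-a\sin z+a'\cos z$, with
$z=\theta+i\eta$. This leaves $AA^T$ unchanged, and the new squared norms obey
\be
p'+q'=(p+q)\cosh2\eta,\qquad p'-q'=(p-q)\cos2\theta .
\ee
The move $(p,q)\to(p',q')$ is therefore possible whenever
\be
p'+q'\ge p+q,\qquad |p'-q'|\le|p-q| .
\label{move}
\ee
We start from $\Omega=1$, for which the columns are mutually orthogonal with
squared norms $\mu_k$. After one move both new columns are still orthogonal to
the third, so a second move is available. Two moves suffice, followed by a
permutation of the columns.

{\it Suppose $x_1\le\mu_2$.} Put $y=\mu_1+\mu_2-x_1$. Both $x_1$ and $y$ lie in
$[\mu_1,\mu_2]$, so $(\mu_1,\mu_2)\to(x_1,y)$ is allowed. For the second move,
$(y,\mu_3)\to(x_2,x_3)$, the conditions (\ref{move}) are the last two lines of
Eq.~(\ref{poly}).

{\it Suppose $x_1>\mu_2$.} We use $(\mu_2,\mu_3)\to(y,x_3)$ and then
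$(\mu_1,y)\to(x_1,x_2)$. Both moves are allowed if
\be
\max\{\mu_2+|x_3-\mu_3|,\ \mu_1+x_2-x_1\}\le y\le
\min\{x_3+\mu_3-\mu_2,\ x_1+x_2-\mu_1\}.
\ee
Such a $y$ exists, because each lower limit is below each upper limit:
\begin{align}
\mu_2+|x_3-\mu_3|&\le x_3+\mu_3-\mu_2
 &&\text{since }\min(x_3,\mu_3)\ge\mu_2,\nonumber\\
\mu_2+|x_3-\mu_3|&\le x_1+x_2-\mu_1
 &&\text{by Eq.~(\ref{compact})},\nonumber\\
\mu_1+x_2-x_1&\le x_3+\mu_3-\mu_2
 &&\text{since }\mu_1\le x_1,\ x_2\le x_3,\ \mu_2\le\mu_3,\nonumber\\
\mu_1+x_2-x_1&\le x_1+x_2-\mu_1
 &&\text{since }\mu_1\le x_1 .\nonumber
\end{align}

\subsection{Degenerate States}

For unordered $x_i$, Eq.~(\ref{poly}) bounds $\min_ix_i$ and $\sum_ix_i$ from
below and $2\max_ix_i-\sum_ix_i$ from above. The region is thus convex and
invariant under permutations.

Let the real orthogonal matrix $R$ diagonalize ${\rm Re}\,K$. The eigenvalues
are the squared column norms of $AR$. This matrix also solves
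Eq.~(\ref{seesaw}), so they lie in the region. In particular,
\be
{\rm Re}\,K\ge m_0 .
\label{gap}
\ee
In an orthonormal basis where ${\cal H}$ is triangular, the $\Gamma_i/\kappa$
are the diagonal entries of ${\rm Re}\,K$. They are obtained from its
eigenvalues by a doubly stochastic matrix, which is a convex combination of
permutations. Hence they lie in the region too. If only two states are
degenerate, the same argument applies to their $2\times2$ block.

\section{THE EXACT REGION OF THE FLAVOR WIDTHS}

Consider the torus of vectors $a$ with $|a_\alpha|^2=x_\alpha$. On it define
\be
r_0=1,\qquad r_k=\frac{|(U^\dagger a)_k|^2}{m_k}\quad(k=1,2,3),\qquad
g_j=2r_j-\sum_{k=0}^3r_k .
\ee
We first show that the widths are allowed exactly when all four $g_j\le0$ at
some point of the torus.

If $a=V_{PMNS}\,m^{1/2}\omega$, with $\omega$ a column of $\Omega$, then
$r_k=|\omega_k|^2$ and $\sum_k\omega_k^2=1$. The $r_j$ are then the sides of a
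closed quadrilateral, which means that all $g_j\le0$.

Conversely, if all $g_j\le0$ we can choose $\omega_k$ with $|\omega_k|^2=r_k$
and $\sum_k\omega_k^2=1$. The numbers $(U^\dagger a)_k$ and
$\sqrt{m_k}\,\omega_k$ differ by three phases. These are supplied by the two
Majorana phases and the overall phase of $a$. It remains to complete $\omega$
to an orthogonal matrix. With $e_1=(1,0,0)^T$, at least one of
$w=\omega\pm e_1$ has $w^Tw\ne0$. The matrix $\mp(1-2ww^T/w^Tw)$ is then
orthogonal, with first column $\omega$.

The four conditions can be tested separately. The sets $\{g_j>0\}$ are open,
and they are disjoint because $g_j+g_l\le0$ for $j\ne l$. The torus is
connected, so they cover it only if one of them covers it alone. The widths are
therefore allowed exactly when $\min g_j\le0$ for each $j$.

Now $g_0=a^\dagger h^{(0)}a+1$, and $g_j=a^\dagger h^{(j)}a-1$ for $j\ge1$. Set
$a_e=\sqrt{x_e}$ and $a_\mu=\sqrt{x_\mu}\,e^{i\phi}$, and minimize over the
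phase of $a_\tau$. This gives $\min a^\dagger h^{(j)}a=G_j$ and proves
Eq.~(\ref{flavor}).

For the first consequence, choose $a$ with a nonzero component along the
lightest neutrino. This is possible because no entry of $U$ vanishes. The sum
$r_1+r_2+r_3$ diverges as $m_0\to0$ and is at most $1$ at $m_0=x$. At some
intermediate $m_0$ it equals $1$, and there all $g_j\le0$.

For the second, the triangle and Cauchy--Schwarz inequalities give
$|(U^\dagger a)_1|^2\ge\xi x$. For NH it follows that $r_1\ge\xi x/m_1$ and
$r_2+r_3\le(1-\xi)\,x/\sqrt{\Delta m^2_{21}}$. The condition $g_1\le0$ then
gives the lower bound in Eq.~(\ref{bracket}). The upper bound is the first
line of Eq.~(\ref{poly}).

\section{BOUNDS ON THE SAME-SIGN RATE}

\subsection{The Lower Bound}

Define the positive semidefinite matrices
\be
E_-=\kappa_W\int_0^tS(s)^\dagger K\,S(s)\,ds,\qquad
E_+=\kappa_W\int_0^tS(s)^\dagger K^*S(s)\,ds .
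\ee
Squaring Eq.~(\ref{amp}), summing over flavors and integrating gives
\be
P_{SS}(t)=\frac13\left[\tr(E_-E_-^T)+\tr(E_+E_+^T)\right].
\ee
We have $d(S^\dagger S)/ds=-\kappa\,S^\dagger({\rm Re}\,K)S$. With
Eq.~(\ref{gap}) this implies $S(t)^\dagger S(t)\le e^{-\kappa m_0t}$, and
\be
E_-+E_+=b\left[1-S(t)^\dagger S(t)\right]\ge\gamma,\qquad
\gamma\equiv b\,(1-e^{-\kappa m_0t}).
\ee
Let $\epsilon_\pm$ be the middle eigenvalue of $E_\pm$. We use twice the fact
that two planes in $\mathbb C^3$ share a nonzero vector.

First, take for each of $E_\pm$ the plane spanned by its two lowest
eigenvectors. A common unit vector $u$ gives
$\gamma\le u^\dagger(E_-+E_+)u\le\epsilon_-+\epsilon_+$.

Second, take the plane spanned by the two highest eigenvectors of $E_-$. Its
intersection with its complex conjugate is nonzero and closed under
conjugation, so it contains a real unit vector $n$. Then
$E_-\ge\epsilon_-nn^T$, and by transposition $E_-^T\ge\epsilon_-nn^T$. The
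trace of a product of two positive matrices is monotone in each factor, so
$\tr(E_-E_-^T)\ge\epsilon_-^2$. The same holds for $E_+$.

Combining the two steps,
\be
P_{SS}(t)\ge\frac{\epsilon_-^2+\epsilon_+^2}{3}\ge\frac{\gamma^2}{6},
\ee
which is Eq.~(\ref{floor}).

\subsection{Sharpness}

Take $\delta M=0$. Starting from $\Omega=1$, apply the move of Appendix C with
$z=i\eta$ to the columns of squared norms $\mu_2$ and $\mu_3$. The untouched
state decouples, has width $\kappa m_0$, and contributes exactly $\gamma^2/6$.

For the other two states ${\rm Re}\,K$ is diagonal, with trace
$(\mu_2+\mu_3)\cosh2\eta$, and $K_{23}=-\frac i2(\mu_2+\mu_3)\sinh2\eta$. In
this block, at $t=\infty$,
\be
E_\mp=\frac b2\begin{pmatrix}1&\mp i\tanh2\eta\\ \pm i\tanh2\eta&1\end{pmatrix}.
\ee
Their contribution to $P_{SS}(t)$ is thus at most $b^2/(3\cosh^22\eta)$, which
vanishes as $\eta\to\infty$.

\subsection{The Finite Window}

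Since $\|S\|\le1$, we have $\|S(T)-1\|\le T\|{\cal H}\|$. In the Frobenius
norm it follows that
\be
\|f(T)-M_\nu\|_F\le T\,\|{\cal H}\|\tr K,\qquad
\tr K=\sum_i\Gamma_i/\kappa .
\ee
Regard $f$ and the constant $M_\nu$ as vectors, with squared norm
$\int_0^\tau\|\cdot\|_F^2\,T\,dT$. The mean of $T^2$ with this weight is
$\tau^2/2$, and $\|M_\nu\|_F^2=\sum_km_k^2$. The distance between the two
vectors is therefore at most $\rho$ times the norm of the second, so the angle
between them is at most $\arcsin\rho$. The same estimate holds for positive
leptons with $M_\nu^*$, and hence for the direct sum of the two charges.

Finally, $\arcsin\sqrt{F_e}$ is the angle between such a vector and the
subspace of matrices with vanishing electron row. The triangle inequality for
angles gives Eq.~(\ref{window}).

\end{document}
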